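# Determining a rough waveguide and its cross-section from Maxwell data on one boundary arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Maxwell Cauchy data on an arbitrary boundary arc, at one frequency and one propagation constant, determine the cross-section of a waveguide together with its permittivity, conductivity and permeability. The cross-section may be any bounded connected Lipschitz domain. The coefficients need only be bounded and piecewise $H^1$, with unknown Lipschitz interfaces. No non-cutoff condition and no boundary values of the coefficients are assumed. The main tool is an interior uniqueness theorem for planar Dirac systems with $L^2$ potentials, proved by taking weak limits of holomorphic gauge transformations.

## 1. Introduction

Fix $\omega\in\mathbb R\setminus\{0\}$ and $h\in\mathbb C$, and put $\nabla_h=(\partial_1,\partial_2,h)$. Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain. The fields $E(x_1,x_2)e^{hx_3}$ and $H(x_1,x_2)e^{hx_3}$ solve Maxwell's equations in $\Omega\times\mathbb R$ exactly when
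$$
M(E,H):=\big(\nabla_h\times H+i\omega\gamma E,\ \ \nabla_h\times E-i\omega\mu H\big)=0\quad\text{in }\Omega .
$$
Here $\gamma=\epsilon+i\sigma/\omega$, and $\epsilon,\sigma,\mu$ are the permittivity, conductivity and permeability.

Write $E=(E',E_3)$ and $\operatorname{rot}E'=\partial_1E_2-\partial_2E_1$. The energy space is $X(\Omega)=H(\operatorname{rot},\Omega)\times H^1(\Omega)$. The kernel of the tangential trace $E\mapsto\nu\times E$ is the closure $X_0(\Omega)$ of the test fields. For a relatively open set $\Gamma\subset\partial\Omega$, the local Cauchy data are
$$
\mathcal C_\Gamma(\Omega,\gamma,\mu)=\{(\nu\times E|_\Gamma,\ \nu\times H|_\Gamma):\ E,H\in X(\Omega),\ M(E,H)=0,\ \operatorname{supp}(\nu\times E)\subset\Gamma\}.
$$
This definition also makes sense at resonant frequencies.

### Previous results

To my knowledge, the best result for this problem is due to Imanuvilov and Yamamoto [IY1]. They show that the local Cauchy data determine $\gamma$ and $\mu$ under the following hypotheses:

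1. $\Omega$ is known, smooth and simply connected.
2. $\epsilon_j,\sigma_j,\mu_j\in C^5(\overline\Omega)$, with $\epsilon_j,\mu_j>0$.
3. $h^2+\omega^2\gamma_j\mu_j\neq0$ on $\overline\Omega$ (the non-cutoff condition).
4. $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$ on $\Gamma$.

The case $h=0$ is treated in [IY2], for $C^5$ coefficients and with further boundary assumptions. In [IY3], general second-order systems with Dirichlet conditions and $C^{5+\alpha}$ first-order coefficients are determined up to gauge.

For scalar equations in two dimensions, local data results are due to [IUY, GT]. Rough scalar coefficients are treated in [AP] and in the recent preprints [CW, F]. Dirac systems with more regular potentials and full data are treated in [AGTU]. The three-dimensional Maxwell theorems [OPS, COS, COST] concern bounded bodies and do not apply to data at a single propagation constant. The recent one-patch theorem [O] concerns smooth scalar equations in dimension at least three.

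### The new result

A *cell centred at $p$* is a set
$$
N=\{|y_1|<\delta,\ |y_2-\varphi(y_1)|<\delta\},
$$
where $(y_1,y_2)$ are Cartesian coordinates with origin $p$, and $\varphi$ is Lipschitz with $\varphi(0)=0$. Its *halves* $N^\pm$ and its *middle arc* $N^0$ are the subsets where $y_2-\varphi(y_1)$ is positive, negative and zero, respectively. The cell is *good* for $(\gamma,\mu)$ if both functions belong to $H^1(N^+)$ and to $H^1(N^-)$.

A function is *accretive* if it is bounded and its real part has a positive essential infimum. A medium $(\gamma,\mu)$ on $\Omega$ is *admissible* if $\gamma,\mu$ are accretive and, after they are extended by $1$ outside $\Omega$, all but finitely many points of $\overline\Omega$ are centres of good cells.

Every accretive pair in $H^1(\Omega)$ is admissible. Jumps along Lipschitz curves with finitely many junctions are also allowed.

**Theorem 1.1.** *Let $\omega\ne0$ and $h\in\mathbb C$. Let $\Omega_1,\Omega_2$ be bounded connected Lipschitz domains with admissible media $(\gamma_j,\mu_j)$. Let $N_*$ be a cell with $N_*\cap\Omega_1=N_*\cap\Omega_2=N_*^+$, and put $\Gamma=N_*^0$. If*
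$$
\mathcal C_\Gamma(\Omega_1,\gamma_1,\mu_1)\subset \mathcal C_\Gamma(\Omega_2,\gamma_2,\mu_2),
$$
*then $\Omega_1=\Omega_2$, and $\gamma_1=\gamma_2$, $\mu_1=\mu_2$ almost everywhere.*

When $\Omega_1=\Omega_2$, every nonempty open subset of the boundary contains such an arc. It also suffices to assume the inclusion for smooth electric data (Remark 5.2). Thus Theorem 1.1 contains the theorem of [IY1] and improves it in four ways.

- The cross-section may be multiply connected and Lipschitz, and it is itself determined.
- The class $C^5$ is replaced by the scale-invariant class $H^1\cap L^\infty$, and unknown jumps are allowed.
- The non-cutoff condition is removed. For a lossless medium and $h=i\beta$, it excluded the whole index-guiding range $\min\omega^2\epsilon\mu<\beta^2<\max\omega^2\epsilon\mu$.
- No agreement of the coefficients on $\Gamma$ is assumed.

### Method

Conjugating an off-diagonal Dirac system by $\operatorname{diag}(e^F,e^{\bar F})$, with $F$ holomorphic, multiplies its potential by $e^{\pm2i\operatorname{Im}F}$. This observation underlies Bukhgeim's method [B]. Instead of using stationary phase, we take $F=(\rho/(z-z_0))^n$ with $z_0$ in the known region. As $n\to\infty$, the factors tend weakly to $0$ inside the disc $B(z_0,\rho)$ and to $1$ outside it. We can therefore erase both potentials on this disc without losing equality of the data. Repeating this leaves only a tiny island of potential, whose value can be read off. The argument is local and never sees the wall of the guide.

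The reductions to Dirac systems are modelled on Brown–Uhlmann [BU] and on the rescaling of Ola–Somersalo [OS]. Attaching an exterior cap and continuing Green functions follows Lassas–Uhlmann [LU], a scheme also used in [O]. The blow-up at interfaces is in the spirit of Brown [Br]. The identification of the wall is a dual form of Isakov's singular-source argument [I].

## 2. Preliminaries

Pairings are bilinear, and $t$ denotes transposition. The formal transpose $M^t$ is $M$ with $h$ replaced by $-h$. A subscript $c$ means compact support. Two operators $G_1,G_2$ *agree on $T$* if $1_T(G_1-G_2)1_T=0$.

Identify $\mathbb R^2$ with $\mathbb C$, and put $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. For a vector field $Y$, write $Y_\pm=Y_1\pm iY_2$. For plane fields,
$$
2\partial Y_+=\operatorname{div}Y+i\operatorname{rot}Y,\quad
2\bar\partial Y_-=\operatorname{div}Y-i\operatorname{rot}Y,\quad
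\nabla a\cdot Y=(\partial a)Y_++(\bar\partial a)Y_- .\tag{2.1}
$$
If $M(E,H)=(J,K)$, then taking third components and applying $\nabla_h\cdot$ gives
$$
\begin{aligned}
\operatorname{rot}E'&=i\omega\mu H_3+K_3,&\quad \operatorname{div}(i\omega\gamma E'-J')&=h(J_3-i\omega\gamma E_3),\\
\operatorname{rot}H'&=-i\omega\gamma E_3+J_3,&\quad \operatorname{div}(i\omega\mu H'+K')&=-h(K_3+i\omega\mu H_3).
\end{aligned}\tag{2.2}
$$

We use the following standard facts.

- Let $2<r<\infty$ and $1/s=1/r+1/2$. The Cauchy transforms $\bar\partial^{-1},\partial^{-1}$ are bounded from $L^s(\mathbb C)$ to $L^r(\mathbb C)$, and $W^{1,s}_{\rm loc}\subset L^r_{\rm loc}$. If $w\in L^r_{\rm loc}$ and $\bar\partial w$ or $\partial w$ is in $L^s_{\rm loc}$, then $w\in W^{1,s}_{\rm loc}$, with local estimates.
- If $a\in H^1$ is accretive, then $a^{-1}$, $a^{\pm1/2}$ and $\log a$ are locally in $H^1\cap L^\infty$.
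- Let $P$ be a first-order operator with constant coefficients. The product rule for $P(aw)$ holds when $a\in H^1\cap L^\infty$, $w\in L^2$ and $Pw\in L^1$. This follows by mollifying $a$.

The next two lemmas are versions of classical results of Carleman and Meyers.

**Lemma 2.1.** *Let $O$ be open and connected. Suppose that $w\in L^r_{\rm loc}(O;\mathbb C^m)$ with $2<r<\infty$, and that $|\bar\partial w|\le v|w|$ with $v\in L^2_{\rm loc}(O)$. If $w$ vanishes on a nonempty open set, then $w=0$.*

*Proof.* Suppose $w=0$ near $z_0$. Choose $\rho$ so that $B(z_0,2\rho)\Subset O$ and $\|v\|_{L^2(B(z_0,2\rho))}$ is small. Take $\chi\in C_c^\infty(B(z_0,2\rho))$ equal to $1$ on $B(z_0,\rho)$. Then $w_n=(\rho/(z-z_0))^n\chi w$ satisfies
$$
\|w_n\|_r\le C\|\bar\partial w_n\|_s\le\tfrac12\|w_n\|_r+C\|w\bar\partial\chi\|_s .
$$
So $w_n$ is bounded in $L^r$, which forces $w=0$ on $B(z_0,\rho)$. The radius $\rho$ can be chosen locally uniformly in $z_0$, and the lemma follows by connectedness. ∎

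**Lemma 2.2.** *Let $a$ be accretive on $O$. For all $r>2$ sufficiently close to $2$ and all $O'\Subset O$,*
$$
\|Y\|_{L^r(O')}\le C\big(\|Y\|_{L^2(O)}+\|\operatorname{rot}Y\|_{L^2(O)}+\|\operatorname{div}(aY)\|_{L^2(O)}\big)
$$
*whenever the right side is finite.*

*Proof.* After a cutoff, we may assume that $Y$ has compact support. Extend $a$ by $1$, and choose $c>0$ with $\|1-ca\|_\infty<1$. With $\Pi=\nabla\Delta^{-1}\operatorname{div}$,
$$
Y-\Pi((1-ca)Y)=(1-\Pi)Y+c\,\Pi(aY)\in H^1(\mathbb R^2)\subset L^2\cap L^r .
$$
By interpolation, $\|\Pi\|_{L^r\to L^r}\to1$ as $r\downarrow2$. Hence the Neumann series for $Y$ converges in $L^2\cap L^r$. ∎

**Lemma 2.3.** *Let $\gamma,\mu$ be accretive on a connected open set $O$, and let all but finitely many points of $O$ be centres of good cells. An $L^2_{\rm loc}$ solution of $M\mathbf u=0$ or $M^t\mathbf u=0$ that vanishes on a nonempty open set vanishes in $O$.*

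*Proof.* First let $\gamma,\mu\in H^1_{\rm loc}(O)$. The equations give $|\nabla E_3|+|\nabla H_3|\le C|\mathbf u|$. By (2.2) and Lemma 2.2, $\mathbf u\in L^r_{\rm loc}$ for some $r>2$. By (2.1) and (2.2), Lemma 2.1 applies to $(E_3,H_3,E_-,\overline{E_+},H_-,\overline{H_+})$, with $v=C(1+|\nabla\gamma|+|\nabla\mu|)$.

In general, suppose $\mathbf u$ vanishes on an open subset of a good cell in $O$. By the first case, it vanishes on one half. On that half, replace the coefficients by their reflections from the other half under $y_2\mapsto2\varphi(y_1)-y_2$. The new coefficients are $H^1$ on the cell, and $\mathbf u$ is still a solution. So $\mathbf u$ vanishes on the cell. Since $O$ minus a finite set is connected, $\mathbf u=0$. ∎

**Lemma 2.4.** *Let $T\subset T'$, and let $\mathcal K$ be a bounded operator between reflexive Lebesgue spaces. Suppose that every function $\mathcal Kf$ or $\mathcal K^tg$ that vanishes on $T$ also vanishes on $T'$. If $1_T\mathcal K1_T=0$, then $1_{T'}\mathcal K1_{T'}=0$.*

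*Proof.* We obtain successively $1_{T'}\mathcal K1_T=0$, $1_T\mathcal K^t1_{T'}=0$ and $1_{T'}\mathcal K^t1_{T'}=0$. ∎

## 3. Interior uniqueness for Dirac systems

Let $O\subset\mathbb C$ be bounded and open. Consider $L=D+V$, where
$$
D=\begin{pmatrix}\bar\partial I_m&0\\0&\partial I_m\end{pmatrix},\qquad
V=\begin{pmatrix}0&Q\\ \widetilde Q&0\end{pmatrix}\in L^2(O).\tag{3.1}
$$
A *Green operator* for $L$ is a bounded operator $G$ on $L^2(O)^{2m}$ with these properties:

- $G$ and $G^t$ take values in $L^r_{\rm loc}(O)$ for some $r>2$;
- $LGf=f$ in $O$ for all $f\in L^2$;
- $GL\phi=\phi$ for all $\phi\in C_c^\infty(O)$, or equivalently $L^tG^tg=g$ for all $g\in L^2$.

By the closed graph theorem, $G$ and $G^t$ are continuous into $L^r_{\rm loc}$. No boundary condition is specified.

**Theorem 3.1.** *Let $O$ be connected. Let $L_j=D+V_j$, $j=1,2$, be as in (3.1), with Green operators $G_j$. Suppose that on some nonempty open set the potentials coincide and the Green operators agree. Then $V_1=V_2$ a.e. in $O$.*

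*Proof.* Fix a disc in the given open set. Let $W$ be the largest connected open subset of $O$ that contains this disc and on which $V_1=V_2$ a.e. By Lemmas 2.1 and 2.4, $G_1$ and $G_2$ agree on $W$. (To apply Lemma 2.1, conjugate the last $m$ components.) It suffices to prove that $V_1=V_2$ near any given $p\in\overline W\cap O$.

**Step 1: local inverses.** Fix $r\in(2,\infty)$ that works for both Green operators. Put $1/s=1/r+1/2$ and $q=s'$. Then $1/r'=1/q+1/2$.

If $B'\Subset O$ is a small disc centred at $p$, the Neumann series
$$
\mathcal G_j=(1+D^{-1}1_{B'}V_j)^{-1}D^{-1}
$$
converges both from $L^s$ to $L^r$ and from $L^{r'}$ to $L^q$. Take $\chi\in C_c^\infty(B')$ equal to $1$ on a concentric disc $B''$. For $f\in L^2(B'')$, the function $\phi=\chi\mathcal G_jf$ belongs to $W^{1,r'}_c$, and
$$
L_j\phi=f+[D,\chi]\mathcal G_jf\in L^2 .
$$
The map $L_j:W^{1,r'}_0(B')\to L^{r'}$ is continuous and $G_j^tg\in L^r_{\rm loc}$. By density, $\langle L_j\phi,G_j^tg\rangle=\langle\phi,g\rangle$ for all $g\in L^2$, that is, $G_jL_j\phi=\phi$. Consequently
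$$
G_jf=\chi\mathcal G_jf-G_j[D,\chi]\mathcal G_jf,\qquad \|G_jf\|_{L^r(B'')}\le C_0\|f\|_{L^s}.
$$

Choose a disc $B\subset B''$ centred at $p$ with $C_0\|V_j\|_{L^2(B)}\le1/8$ for $j=1,2$. From now on, $G_j$ denotes the extension of $1_BG_j1_B$ to a map $L^s(B)\to L^r(B)$. By density, $L_jG_j=1$, and $G_jL_j=1$ on $W_c^{1,s}(B)$. The range $\mathcal D_j$ of $G_j$ therefore satisfies
$$
W^{1,s}_c(B)\subset\mathcal D_j\subset L^r(B)\cap W^{1,s}_{\rm loc}(B).\tag{3.2}
$$

Let $A$ be any matrix function with $C_0\|A\|_{L^2(B)}\le1/4$. Then $(D+A)G_j=1+(A-V_j)G_j$ is invertible on $L^s(B)$. So $D+A:\mathcal D_j\to L^s(B)$ is bijective. Its inverse $G_j[A]:L^s(B)\to L^r(B)$ has norm at most $2C_0$ and depends continuously on $A\in L^2$.

Call an open set $T\subset B$ *erasable* if
$$
G_1[1_{B\setminus T}V_1]\ \text{ and }\ G_2[1_{B\setminus T}V_2]\ \text{ agree on }T.
$$

**Step 2: any disc $T_0\Subset B\cap W$ is erasable.** Let $f\in L^s(T_0)$ and $w_1=G_1[1_{B\setminus T_0}V_1]f$. Then $w_1=G_1g$, where $g=f+1_{T_0}V_1w_1$ vanishes outside $T_0$. Hence $w_2=G_2g$ equals $w_1$ on $T_0$. Since $V_1=V_2$ there, $(D+1_{B\setminus T_0}V_2)w_2=f$, as required.

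**Step 3: gauge transformations.** Let $T$ be connected and erasable, let $z_0\in T$, and let $B(z_0,\rho)\Subset B$. In this step and the next we show that $T'=T\cup B(z_0,\rho)$ is erasable.

Put $A_j=1_{B\setminus T}V_j$. Take $\theta\in C_c^\infty(B)$ equal to $1$ near $\overline{B(z_0,\rho)}$, and define
$$
F_n=\theta\Big(\frac{\rho}{z-z_0}\Big)^n,\qquad
\beta_n=\Big(\frac{\rho}{z-z_0}\Big)^n\bar\partial\theta,\qquad
\mathcal E_n=\operatorname{diag}(e^{F_n}I_m,\,e^{\overline{F_n}}I_m),
$$
$$
A_{j,n}=\mathcal E_n^{-1}A_j\mathcal E_n+\operatorname{diag}(\beta_nI_m,\overline{\beta_n}I_m).
$$
Then
$$
(D+A_j)\mathcal E_n=\mathcal E_n(D+A_{j,n})\quad\text{on }B\setminus\{z_0\}.\tag{3.3}
$$
Conjugation multiplies the two blocks of $A_j$ by the unimodular functions $e^{\mp2i\operatorname{Im}F_n}$. Also $\beta_n\to0$ uniformly. So $G_j[A_{j,n}]$ is defined for large $n$. We claim that these two operators agree on $T$.

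Let $f\in L^s(T)$ and $w_1=G_1[A_{1,n}]f$. Take $\eta\in C_c^\infty(T)$ equal to $1$ near $z_0$, and put
$$
u_1=(1-\eta)\mathcal E_nw_1,\qquad g=(D+A_1)u_1 .
$$
Since $u_1-w_1\in W_c^{1,s}(B)$, (3.2) gives $u_1\in\mathcal D_1$. By (3.3), $g=\mathcal E_nf$ outside $\operatorname{supp}\eta$, so $g$ vanishes outside $T$. As $T$ is erasable, $u_2=G_2[A_2]g$ equals $u_1$ on $T$. In particular $u_2$ vanishes near $z_0$. By (3.2) again,
$$
w_2=\mathcal E_n^{-1}u_2+\eta w_1\in\mathcal D_2 .
$$
On $T$ we have $w_2=w_1$ and $A_{2,n}=A_{1,n}$, so $(D+A_{2,n})w_2=f$ there. Outside $\operatorname{supp}\eta$, the same equation follows from (3.3). Thus $w_2=G_2[A_{2,n}]f$, which proves the claim.

**Step 4: the weak limit.** We have
$$
e^{\pm2i\operatorname{Im}F_n}\longrightarrow 1_{\{|z-z_0|>\rho\}}\quad\text{weak-}*\text{ in }L^\infty(B).\tag{3.4}
$$
Indeed, $F_n\to0$ pointwise where $|z-z_0|>\rho$. On a circle $z=z_0+\tau e^{i\vartheta}$ with $0<\tau<\rho$, the function is $\exp(\mp2i(\rho/\tau)^n\sin n\vartheta)$. Its $k$-th Fourier coefficient vanishes for $0<|k|<n$. Its mean is the Bessel value $\mathsf J_0(2(\rho/\tau)^n)$, which tends to $0$. Bounded functions of the form $c(\tau)e^{ik\vartheta}$ span a dense subspace of $L^1(B(z_0,\rho))$, so dominated convergence gives (3.4).

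It follows that $A_{j,n}\rightharpoonup A_j':=1_{B\setminus T'}V_j$ weakly in $L^2(B)$. Fix $j$ and $f\in L^s(B)$, and put $w^{(n)}=G_j[A_{j,n}]f$. Then
$$
w^{(n)}=G_j\big(f-(A_{j,n}-V_j)w^{(n)}\big).\tag{3.5}
$$
This sequence is bounded in $L^r(B)$ and in $W^{1,s}_{\rm loc}(B)$. By Rellich's theorem, a subsequence converges to some $w$ weakly in $L^r(B)$ and strongly in $L^2_{\rm loc}(B)$. The products in (3.5) are bounded in $L^s(B)$ and converge in distributions to $(A_j'-V_j)w$. Hence they converge weakly in $L^s(B)$. Passing to the limit in (3.5) gives $w=G_j[A_j']f$, so the whole sequence converges weakly to this function.

By Step 3, the operator $\mathcal K=G_1[A_1']-G_2[A_2']$ satisfies $1_T\mathcal K1_T=0$. Both $A_j'$ vanish on $T'$, so $D\mathcal Kf=0$ on $T'$. Also $\mathcal KD\phi=0$ for $\phi\in C_c^\infty(T')$, so $D\mathcal K^tg=0$ on $T'$. Since $T'$ is connected, the identity theorem and Lemma 2.4 give $1_{T'}\mathcal K1_{T'}=0$. Thus $T'$ is erasable.

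**Step 5: every connected open $T$ with $T_0\subset T\subset B$ is erasable.** List the rational points of $T$ as $(a_k)_{k\ge1}$, each occurring infinitely often. If $a_k\in T_{k-1}$, put
$$
T_k=T_{k-1}\cup B\big(a_k,\tfrac12\operatorname{dist}(a_k,\partial T)\big).
$$
Otherwise put $T_k=T_{k-1}$. Each $T_k$ is connected and erasable. Their union is open and relatively closed in $T$, so it equals $T$. Finally, $1_{B\setminus T_k}V_j\to1_{B\setminus T}V_j$ in $L^2$, and we can pass to the limit by continuity of $G_j[\,\cdot\,]$.

**Step 6: a small island.** Let $z_1\in B\setminus\overline{T_0}$ be a Lebesgue point of $V_j$ and $|V_j|^2$ for $j=1,2$. Let $I=\overline{B(z_1,\lambda)}$ with $\lambda$ small, and put $A_j=1_IV_j$. Then $\|A_j\|_2=O(\lambda)$, and $B\setminus I$ is erasable by Step 5.

Given $\xi,\xi'\in\mathbb C^{2m}$, solve
$$
u=\xi-D^{-1}(A_1u),\qquad v=\xi'+D^{-1}(A_2^tv)
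$$
by contraction in $L^r(I)$ and $L^q(I)$, respectively. Extend $u,v$ to $\mathbb C$ by these formulas. Then $(D+A_1)u=0$, $(D+A_2)^tv=0$, and
$$
\|u-\xi\|_{L^r(I)}\le C\lambda|I|^{1/r},\qquad \|v-\xi'\|_{L^q(I)}\le C\lambda|I|^{1/q}.\tag{3.6}
$$

Take $\chi\in C_c^\infty(B)$ equal to $1$ near $I$. Then $\chi u\in\mathcal D_1$, and $f=(D+A_1)(\chi u)$ vanishes on $I$. By erasability, $d=\chi u-G_2[A_2]f$ is supported in $I$. Thus $d\in W_c^{1,s}(B)$ and $(D+A_2)d=(A_2-A_1)u$. Pairing with $v$ gives
$$
\int_I v\cdot(V_2-V_1)u=0 .
$$
Since $1/r+1/q=1/2$, Hölder's inequality and (3.6) yield
$$
\int_I\xi'\cdot(V_2-V_1)\xi=O(\lambda^3).
$$
Divide by $|I|=\pi\lambda^2$ and let $\lambda\to0$. We obtain $V_1(z_1)=V_2(z_1)$. Hence $V_1=V_2$ a.e. in $B$. ∎

## 4. Local continuation for Maxwell's equations

A *Maxwell Green operator* on a bounded open set $O$ is a bounded operator $S$ on $L^2(O)^6$ such that:

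- $MSf=f$ in $O$ for all $f\in L^2$;
- $SM\mathbf u=\mathbf u$ whenever $\mathbf u\in L^2_c(O)$ and $M\mathbf u\in L^2$.

The second property implies $M^tS^tg=g$.

**Proposition 4.1.** *Let $O$ be a disc centred at $p$. Let $\gamma_j,\mu_j\in H^1(O)$ be accretive, and let $S_j$ be Maxwell Green operators for these media. Suppose that the media coincide, and $S_1,S_2$ agree, on an open set $W\subset O$ with $p\in\overline W$. Then the media coincide near $p$.*

### Proof for $h\ne0$

We temporarily omit $j$. Consider $M(E,H)=(J,K)$ with fields and sources in $L^2$ and with $J'=0$. The transverse equations are
$$
2\bar\partial E_3=hE_+-\omega\mu H_++iK_+,\qquad 2\partial E_3=hE_-+\omega\mu H_--iK_-,\tag{4.1}
$$
$$
2\bar\partial H_3=hH_++\omega\gamma E_+,\qquad 2\partial H_3=hH_--\omega\gamma E_- .\tag{4.2}
$$
Put $\kappa=h^2+\omega^2\gamma\mu$ and $k=\gamma^{1/2}\mu^{1/2}$. Eliminating $H_\pm$ gives
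$$
2(h\bar\partial E_3+\omega\mu\bar\partial H_3)=\kappa E_++ihK_+,\qquad
2(h\partial E_3-\omega\mu\partial H_3)=\kappa E_--ihK_- .\tag{4.3}
$$
Define
$$
\Psi=\big(\gamma^{1/2}E_-,\ \ h\mu^{-1/2}E_3+\omega\mu^{1/2}H_3,\ \ \gamma^{1/2}E_+,\ \ h\mu^{-1/2}E_3-\omega\mu^{1/2}H_3\big).
$$
From (2.1), the first line of (2.2), and (4.3), we obtain
$$
\begin{aligned}
2\bar\partial\Psi_1+(\partial\log\gamma)\Psi_3+k\Psi_4&=\gamma^{1/2}\Big(\frac{hJ_3}{i\omega\gamma}-iK_3\Big),\\
2\bar\partial\Psi_2-\frac\kappa k\Psi_3+(\bar\partial\log\mu)\Psi_4&=ih\mu^{-1/2}K_+,\\
2\partial\Psi_3+(\bar\partial\log\gamma)\Psi_1+k\Psi_2&=\gamma^{1/2}\Big(\frac{hJ_3}{i\omega\gamma}+iK_3\Big),\\
2\partial\Psi_4-\frac\kappa k\Psi_1+(\partial\log\mu)\Psi_2&=-ih\mu^{-1/2}K_- .
\end{aligned}\tag{4.4}
$$
After division by $2$, this is a system $L\Psi=f$ of the form (3.1) with $m=2$. We have not divided by $\kappa$, which is why no non-cutoff condition is needed.

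Since $h\neq0$, the maps $(E,H_3)\mapsto\Psi$ and $(J_3,K)\mapsto f$ are multiplications by bounded matrices with bounded inverses. Given $f\in L^2$, take the corresponding source with $J'=0$, apply $S$, and let $Gf$ be the resulting $\Psi$. Then $LGf=f$. We check the other two properties of a Green operator.

*Regularity.* The components $E_3,H_3$ lie in $H^1$. Since $J'=0$, (2.2) and Lemma 2.2 give $E'\in L^r_{\rm loc}$. Hence $Gf\in L^r_{\rm loc}$. The transpose $G^t$ applies $S^t$ to a source with $K'=0$ and uses only the components $(E_3,H)$ of the result. The second line of (2.2), with $-h$ in place of $h$, and Lemma 2.2 give $G^tg\in L^r_{\rm loc}$.

*Left inverse.* Let $\Psi\in C_c^\infty(O)$. It determines $(E,H_3)\in H^1_c$. Define $H'\in L^2_c$ by (4.2), and put $(J,K)=M(E,H)$. Then $J'=0$ and $K\in L^2$. Also $hJ_3=i\omega\nabla_h\cdot(\gamma E)\in L^2$, because $E$ is bounded. Thus $S(J,K)=(E,H)$, which says that $GL\Psi=\Psi$.

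The two potentials coincide on $W$, and $G_1,G_2$ agree there. Theorem 3.1 and (4.4) give $\nabla\log\gamma_1=\nabla\log\gamma_2$ and $\nabla\log\mu_1=\nabla\log\mu_2$ in $O$. The media coincide on $W$, so they coincide in $O$. ∎

### Proof for $h=0$

**Step 1: scalar Green operators.** Put $P_j=\operatorname{div}(\mu_j^{-1}\nabla\,\cdot\,)+\omega^2\gamma_j$ and $\nabla^\perp=(\partial_2,-\partial_1)$. The equations for $(E_3,H')$ decouple from the others and are equivalent to
$$
H'=\frac{\nabla^\perp E_3-K'}{i\omega\mu_j},\qquad P_jE_3=-i\omega J_3-\operatorname{rot}(\mu_j^{-1}K').\tag{4.5}
$$
Every $f\in H_c^{-1}(O)$ can be written as the last right side, with $J_3,K'\in L^2$ supported in any prescribed neighbourhood of $\operatorname{supp}f$. For supports in a fixed compact set, their norms can be bounded by $C\|f\|_{H^{-1}}$. Apply $S_j$ to this source, with $J'=0$ and $K_3=0$, and let $\mathcal T_jf$ be the component $E_3$.

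If $f=P_j\phi$ with $\phi\in H^1_c(O)$, then (4.5) with $E_3=\phi$ defines a compactly supported field with the chosen source. Hence $\mathcal T_jP_j\phi=\phi$. The case $\phi=0$ shows that $\mathcal T_j$ does not depend on the representation of $f$.

Thus $\mathcal T_j:H_c^{-1}(O)\to H^1(O)$ is continuous, $P_j\mathcal T_j=1$, and $\mathcal T_1f=\mathcal T_2f$ on $W$ for $f\in H^{-1}_c(W)$.

**Step 2: a pair of nonvanishing solutions.** If $f$ is $L^2$ near $p$, then $\mathcal T_jf$ is $W^{1,r}$ near $p$ by Lemma 2.2. So $\ell(f)=(\mathcal T_1f)(p)$ is defined, and is continuous on both $L^2_c(O)$ and $H_c^{-1}(O\setminus\{p\})$. We claim that $\ell(f)\ne0$ for some $f\in C_c^\infty(W\setminus\{p\})$.

On $H_c^{-1}(O\setminus\{p\})$, the functional $\ell$ is represented by some $g\in H^1_{\rm loc}(O\setminus\{p\})$. Since $\ell(P_1\phi)=\phi(p)=0$ for test functions supported away from $p$, we have $P_1g=0$ there. If the claim fails, then $g=0$ on $W\setminus\{p\}$. By (4.5) and Lemma 2.3, $g=0$ everywhere. Then $\ell$ vanishes on $H_c^{-1}(O\setminus\{p\})$ and, by density, on $L^2_c(O)$. But if $\chi\in C_c^\infty(O)$ equals $1$ near $p$, then $P_1\chi$ lies in the sum of these two spaces and $\ell(P_1\chi)=1$. This contradiction proves the claim.

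Normalize $\ell(f)=1$ and put $u_j=\mathcal T_jf$. Then $u_1=u_2$ on $W$, so $u_1(p)=u_2(p)=1$ by continuity. On a small disc $B$ centred at $p$, we have $P_ju_j=0$ and $u_j^{\pm1}\in W^{1,r}(B)$, and
$$
a_j=u_j^2/\mu_j
$$
is accretive and in $H^1(B)$. Multiplication by $u_j^{\pm1}$ preserves $H^1(B)$, and the weak formulation gives
$$
u_jP_j(u_jw)=\operatorname{div}(a_j\nabla w).
$$
Therefore $\mathcal T_j'=u_j^{-1}\mathcal T_ju_j^{-1}$ is a right inverse of $\operatorname{div}(a_j\nabla\,\cdot\,)$ on $H_c^{-1}(B)$, and a left inverse on $H^1_c(B)$.

**Step 3: $a_1=a_2$ near $p$.** We use Bogovskiĭ's theorem [Bo]: on a disc, every mean-zero function in $L^d$, $1<d<\infty$, is the divergence of a field in $W_0^{1,d}$, with a norm bound. By rotating the field, the same holds for $\operatorname{rot}$.

Choose a disc $B_1\Subset B$ centred at $p$, discs $U_0\Subset U\Subset B_1\cap W$, and $\psi\in C_c^\infty(U_0)$ with $\int\psi=1$. Let $O'=B_1\setminus\overline{U_0}$. For $f,g\in L^2(O')$, choose $Y\in W_0^{1,r'}(B_1)$ with
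$$
\operatorname{rot}Y=g-\psi\textstyle\int g,\qquad \|Y\|_2\le C\|g\|_{r'} .
$$
Put
$$
Z=Y+\nabla\mathcal T_j'\big(f-\operatorname{div}(a_jY)\big).
$$
Then $\operatorname{div}(a_jZ)=f$ and $\operatorname{rot}Z=g$ in $O'$. Any other $Y\in L^2_c(B)$ with the same $\operatorname{rot}$ gives the same $Z$, because the difference is the gradient of a function in $H^1_c(B)$. Hence the linear map $(f,g)\mapsto Z|_{O'}$ has the following properties.

- It takes values in $L^r_{\rm loc}$, by Lemma 2.2.
- It is bounded from $L^{r'}$ to $L^2$, so its transpose takes values in $L^r$.
- It sends $(\operatorname{div}(a_jZ_0),\operatorname{rot}Z_0)$ to $Z_0$ for every $Z_0\in H^1_c(O')\cap L^\infty$. To see this, take $Y=Z_0$.
- The maps for $j=1,2$ agree on $U\setminus\overline{U_0}$. To see this, take $Y$ supported in $\overline U$.

By (2.1), $\Psi=a_j^{1/2}(Z_-,Z_+)$ satisfies
$$
2\bar\partial\Psi_1+(\partial\log a_j)\Psi_2=a_j^{1/2}(f/a_j-ig),\qquad
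2\partial\Psi_2+(\bar\partial\log a_j)\Psi_1=a_j^{1/2}(f/a_j+ig).
$$
The four properties give Green operators for these systems on $O'$ that agree on $U\setminus\overline{U_0}$. Theorem 3.1 yields $\nabla\log a_1=\nabla\log a_2$ in $O'$. Since $a_1=a_2$ on $U$, we get $a_1=a_2=:a$ in $B_1$.

**Step 4: combining the polarizations.** Apply Steps 1–3 after the symmetry $(E,H,\gamma,\mu)\mapsto(H,-E,\mu,\gamma)$. Near $p$, this gives nonvanishing solutions $v_j\in W^{1,r}$ of
$$
\operatorname{div}(\gamma_j^{-1}\nabla v_j)+\omega^2\mu_jv_j=0 .
$$
They coincide on $W$, and $b=v_j^2/\gamma_j$ does not depend on $j$. On a small disc about $p$,
$$
\operatorname{div}(a\nabla u_j^{-1})=\omega^2\gamma_ju_j=\frac{\omega^2u_jv_j^2}{b},\qquad
\operatorname{div}(b\nabla v_j^{-1})=\frac{\omega^2v_ju_j^2}{a}.
$$
Hence $w=(u_1^{-1}-u_2^{-1},\,v_1^{-1}-v_2^{-1})\in W^{1,r}$ satisfies
$$
|\Delta w|\le C\big((|\nabla a|+|\nabla b|)|\nabla w|+|w|\big),
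$$
and $w$ vanishes on a nonempty open subset of this disc. Lemma 2.1, applied to $(w,\partial w,\partial\overline w)$, gives $w=0$. Therefore $\mu_j=u_j^2/a$ and $\gamma_j=v_j^2/b$ do not depend on $j$ near $p$. ∎

## 5. The forward problem

**Lemma 5.1.** *Let $\Omega$ be a bounded Lipschitz domain and let $\gamma,\mu$ be accretive. Then $M:X_0(\Omega)\times X(\Omega)\to L^2(\Omega)^6$ is Fredholm of index zero.*

*Proof.* The equation $M(E,H)=(J,K)$ is equivalent to $H=(i\omega\mu)^{-1}(\nabla_h\times E-K)$ together with
$$
\int_\Omega\mu^{-1}(\nabla_h\times E)\cdot(\nabla_{-h}\times F)-\omega^2\gamma E\cdot F
=\int_\Omega i\omega J\cdot F+\mu^{-1}K\cdot(\nabla_{-h}\times F)
$$
for all $F\in X_0$. Every continuous functional on $X_0$ has the form on the right. So $M$ has kernel and cokernel isomorphic to those of the operator $X_0\to X_0^*$ defined by the left side.

We have $H_0(\operatorname{rot})=\nabla H_0^1\oplus\mathcal V$, where $\mathcal V$ is the divergence-free subspace. On a bounded Lipschitz domain, $\mathcal V$ embeds compactly in $L^2$ [P]. Write
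$$
E=(\nabla\phi+w,\ h\phi+u),\qquad F=(\nabla\tilde\phi+\tilde w,\ -h\tilde\phi+\tilde u),
$$
with $(\phi,w,u)$ and $(\tilde\phi,\tilde w,\tilde u)$ in $H_0^1\times\mathcal V\times H_0^1$. Up to compact terms, the left side is
$$
\int_\Omega\mu^{-1}\big(\operatorname{rot}w\operatorname{rot}\tilde w+w\cdot\tilde w+\nabla u\cdot\nabla\tilde u\big)-\omega^2\int_\Omega\gamma\nabla\phi\cdot\nabla\tilde\phi .
$$
This form is block diagonal, and each block is invertible by the Lax–Milgram lemma. ∎

**Remark 5.2.** In Theorem 1.1 it suffices to assume the inclusion when the electric datum is the trace of a field in $C_c^\infty(N_*)^3$.

To see this, let $\mathcal Y$ be the closure of these traces in the trace space. It contains all traces supported in $\Gamma$. By Lemma 5.1, the data in $\mathcal Y$ for which problem $j$ is solvable form a closed subspace $\mathcal Y_j$ of finite codimension, with a bounded solution operator. Finite codimension implies that the smooth traces in $\mathcal Y_1$ are dense in $\mathcal Y_1$. The Cauchy data over $\mathcal Y_j$ form the graph of a continuous map plus a finite-dimensional space. They are therefore closed, and the inclusion passes to the limit.

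The next lemma removes resonances.

**Lemma 5.3.** *Let $M_1,M_2$ be as in Lemma 5.1, on domains containing a common disc $U_0$. Suppose that no nonzero $L^2$ solution of $M_j\mathbf u=0$ or $M_j^t\mathbf u=0$ vanishes on $U_0$. Then there is a bounded finite-rank operator $R=1_{U_0}R1_{U_0}$ on $L^2$ such that both $M_j+R$ are invertible.*

*Proof.* Let $k_1,\dots,k_d$ be a basis of $\ker M_j$. Let $l_1,\dots,l_d$ be a basis of the annihilator of its range; these solve $M_j^tl_i=0$. Both families remain independent on $U_0$. Put
$$
R_j\mathbf u=\sum_i\langle\mathbf u,1_{U_0}\overline{k_i}\rangle\,1_{U_0}\overline{l_i}.
$$
Suppose $(M_j+R_j)\mathbf u=0$. Pairing with the $l_i$ shows that all the coefficients in this sum vanish. Thus $\mathbf u\in\ker M_j$, and then $\mathbf u=0$. By Lemma 5.1, $M_j+R_j$ is invertible. By the analytic Fredholm theorem, $R=cR_1+(1-c)R_2$ works for both $j$ when $c\in\mathbb C$ avoids a discrete set. ∎

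The inverses $S_j=(M_j+R)^{-1}$ satisfy $(M_j^t+R^t)S_j^t=1$ in distributions. For every open subset $O$ of the domain that is disjoint from $U_0$, the compression $1_OS_j1_O$ is a Maxwell Green operator on $O$.

## 6. Proof of Theorem 1.1

**Step 1: attaching a cap.** In the coordinates of $N_*$, let
$$
U=\{|y_1|<\delta/2,\ \ |y_1|-\delta/2<y_2-\varphi(y_1)<0\}.
$$
Let $\widetilde\Omega_j$ be the union of $\Omega_j$, $U$, and the open arc between them. It is a bounded connected Lipschitz domain. Set $\gamma_j=\mu_j=1$ on $U$, and put $\mathcal X_j=X_0(\widetilde\Omega_j)\times X(\widetilde\Omega_j)$.

Call an open set $W\subset\widetilde\Omega_1\cap\widetilde\Omega_2$ *matched* if the media coincide a.e. on $W$ and the following holds:

> For each $\mathbf u_1\in\mathcal X_1$ with $M_1\mathbf u_1=0$ a.e. outside $W$, there is $\mathbf u_2\in\mathcal X_2$ with $M_2\mathbf u_2=0$ a.e. outside $W$ and $\mathbf u_2=\mathbf u_1$ on $W$.

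This property is unaffected if both media are changed in the same way inside $W$.

Suppose that the media coincide on $W$, and that $S_j=(M_j+R)^{-1}$ is given by Lemma 5.3 with $U_0\subset W$. Then
$$
W\text{ is matched}\iff S_1\text{ and }S_2\text{ agree on }W.\tag{6.1}
$$
For the forward implication, let $f\in L^2(W)$ and $\mathbf u_1=S_1f$. The corresponding $\mathbf u_2$ solves $(M_2+R)\mathbf u_2=f$. For the converse, take $\mathbf u_2=S_2(M_1+R)\mathbf u_1$.

We claim that $U$ is matched. Let $\mathbf u_1\in\mathcal X_1$ satisfy $M_1\mathbf u_1=0$ outside $U$. Its electric trace on $\partial\Omega_1$ is supported in $\overline U\cap\Gamma$. By hypothesis, there is a solution $\mathbf v$ in $\Omega_2$ with the same Cauchy data on $\Gamma$ and with electric trace supported in $\Gamma$. Define $\mathbf u_2=\mathbf v$ in $\Omega_2$ and $\mathbf u_2=\mathbf u_1$ in $U$.

Take $\chi\in C_c^\infty(N_*)$ equal to $1$ near $\overline U$. Then $\chi(\mathbf v-\mathbf u_1)\in X_0(\Omega_2)^2$, so it extends by zero. Hence
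$$
\mathbf u_2=\chi\mathbf u_1+\chi(\mathbf v-\mathbf u_1)+(1-\chi)\mathbf v\in\mathcal X_2,
$$
which proves the claim.

**Step 2: the maximal matched set.** Let $\mathcal W$ be the component of $\widetilde\Omega_1\cap\widetilde\Omega_2$ containing $U$. Let $W$ be the largest connected open set with $U\subset W\subset\mathcal W$ on which the media coincide a.e.

By Lemma 2.3, Lemma 5.3 applies to the original media with any disc $U_0\Subset W$. First take $U_0\Subset U$, and put $\mathcal K=1_W(S_1-S_2)1_W$. By (6.1), $1_U\mathcal K1_U=0$. In $W$ we have
$$
(M_1+R)\mathcal Kf=0,\qquad (M_1^t+R^t)\mathcal K^tg=0 .
$$
The operators $R$ and $R^t$ annihilate functions that vanish on $U$. So Lemmas 2.3 and 2.4 give $\mathcal K=0$, and $W$ is matched.

Now let $p\in\overline W\cap\mathcal W$, and choose $U_0\Subset W$ away from $p$. Then (6.1), Proposition 4.1 and the maximality of $W$ give the following statement:
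$$
\text{if both media are }H^1\text{ near }p,\text{ then }p\in W.\tag{6.2}
$$

**Step 3: crossing an interface.** We prove the stronger statement
$$
\text{if }p\in\overline W\cap\mathcal W\text{ is the centre of a cell good for both media, then }p\in W.\tag{6.3}
$$
Shrink the cell so that $N\Subset\mathcal W$. The set $W$ meets one half of $N$, and by (6.2) it contains that half. Say $N^-\subset W$.

On $N^-$, replace both media by the reflection of $(\gamma_1,\mu_1)|_{N^+}$. Denote the modified media by $(\hat\gamma_j,\hat\mu_j)$. The set $W$ remains matched, and $\hat\gamma_1,\hat\mu_1\in H^1(N)$.

Lemma 5.3 applies to the modified media with $U_0\Subset N^-$. Indeed, a solution that vanishes on $U_0$ vanishes on $N^-$ by Lemma 2.3. It then solves the original system, so it vanishes everywhere. Let $\hat S_j$ be the resulting inverses. They agree on $W$ by (6.1).

We show that $\gamma_1$ and $\gamma_2$ have the same trace on $N^0$ from $N^+$. At almost every $x_0\in N^0$, the graph is differentiable. Also, at almost every boundary point of a Lipschitz domain, the mean deviation of a Sobolev function from its trace value, over small balls intersected with the domain, tends to zero [EG, §5.3]. Fix $x_0$ with these properties for the restrictions of $\hat\gamma_1,\hat\gamma_2$ to both halves. Let $\alpha_j$ be the trace of $\gamma_j|_{N^+}$ at $x_0$, and let $\mathbb H^\pm$ be the tangent half-planes. As $\lambda\to0$, in $L^2_{\rm loc}$,
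$$
\hat\gamma_j(x_0+\lambda\,\cdot\,)\to c_j,\qquad c_1=\alpha_1,\quad c_2=\alpha_11_{\mathbb H^-}+\alpha_21_{\mathbb H^+}.
$$

Take $\psi\in C_c^\infty(\mathbb H^-)$, radial about a point $y_0\in\mathbb H^-$, with $\int\psi=1$. Apply $\hat S_j$ to the source
$$
J=i\omega\lambda^{-1}\big(\psi((x-x_0)/\lambda),0,0\big),\qquad K=0 .
$$
For small $\lambda$ this source is supported in $N^-$, and its $L^2$ norm does not depend on $\lambda$. The resulting fields are therefore bounded in $L^2$, and they coincide on $N^-$.

The rescaled fields $y\mapsto\lambda(1_NE')(x_0+\lambda y)$ are bounded in $L^2(\mathbb R^2)$. Let $Y^{(1)},Y^{(2)}$ be their weak limits along a common subsequence. Near $x_0$, the term containing $R$ is absent. After rescaling, the right sides in the first line of (2.2) are $O(\lambda)$ in $L^2$. Hence
$$
\operatorname{rot}Y^{(j)}=0,\qquad \operatorname{div}(c_jY^{(j)})=\partial_1\psi\quad\text{in }\mathbb R^2,\qquad Y^{(1)}=Y^{(2)}\quad\text{in }\mathbb H^- .
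$$

It follows that $Y^{(1)}-Y^{(2)}=\nabla\phi$, where $\phi\in H^1_{\rm loc}(\mathbb R^2)$ vanishes on $\mathbb H^-$ and is harmonic on $\mathbb H^+$. The odd reflection of $\phi|_{\mathbb H^+}$ is an entire harmonic function with gradient in $L^2$, so it is zero. Thus $Y^{(1)}=Y^{(2)}=:Y$.

The field $(\alpha_2-\alpha_1)1_{\mathbb H^+}Y$ is then divergence free. It is therefore orthogonal in $L^2(\mathbb R^2)$ to the rotation-free field $Y$:
$$
(\alpha_2-\alpha_1)\int_{\mathbb H^+}|Y|^2=0 .
$$
On the other hand, $\alpha_1Y=\nabla\Delta^{-1}\partial_1\psi$. On $\mathbb H^+$ this equals $(2\pi)^{-1}\nabla\partial_1\log|y-y_0|$, which is nonzero. Hence $\alpha_1=\alpha_2$.

The same argument, with a source $K'$ and the second line of (2.2), shows that the traces of $\mu_1$ and $\mu_2$ agree. Consequently $\hat\gamma_2,\hat\mu_2\in H^1(N)$ as well. By Proposition 4.1, the modified media coincide near $p$. The original media coincide on $N^-$ and were not changed on $N^+$, so they too coincide near $p$. This proves (6.3).

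**Step 4: $W=\mathcal W$.** Let $\Sigma$ be the finite union of the exceptional sets of the two media. Suppose that $p\in(\partial W\cap\mathcal W)\setminus\Sigma$. Choose cells $N_1\subset N_2\subset\mathcal W$ centred at $p$, with $N_j$ good for medium $j$.

Every $x\in\partial W\cap N_1$ lies on both middle arcs. Otherwise one medium is $H^1$ near $x$, so $x$ is the centre of a cell good for both media, contrary to (6.3).

Thus each half of $N_1$ is either contained in $W$ or disjoint from it, and at least one is contained in $W$. If both are, the media coincide a.e. on $N_1$, so $p\in W$. This is a contradiction.

If exactly one half is contained in $W$, then $N_1^0\subset\partial W$, and hence $N_1^0\subset N_2^0$. So $N_1^0$ is an open subarc of $N_2^0$, and the two arcs coincide near $p$. A smaller cell centred at $p$ is then good for both media, again contrary to (6.3).

We conclude that $\partial W\cap\mathcal W\subset\Sigma$. Since $\mathcal W\setminus\Sigma$ is connected, the media coincide a.e. on $\mathcal W$. Thus $W=\mathcal W$.

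**Step 5: the domains coincide.** Take $S_1,S_2$ as in Step 2, with $U_0\Subset U$. They agree on $\mathcal W$.

Suppose that $\mathcal W\ne\widetilde\Omega_2$. Then there is a point $p\in\widetilde\Omega_2\cap\partial\mathcal W$, and necessarily $p\in\partial\widetilde\Omega_1$. Choose a cell $N\Subset\widetilde\Omega_2\setminus\overline{U_0}$ centred at $p$ with $N\cap\widetilde\Omega_1=N^+$. Then $N^+\subset\mathcal W$.

Take $0\ne\zeta\in C_c(N^0)$. For $f\in L^2(\widetilde\Omega_2)^6$, let $E_3$ be the third electric component of $S_2f$. By the trace theorem, there is $g\in L^2(\widetilde\Omega_2)^6$ such that
$$
\int_{N^0}\zeta E_3\,ds=\langle f,g\rangle\quad\text{for all }f.
$$
If $f$ vanishes outside $N^+$, then $E_3$ coincides on $N^+$ with the corresponding component of $S_1f$. That component lies in $H^1_0(\widetilde\Omega_1)$, so the integral vanishes. Therefore $g=0$ on $N^+$.

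Taking $f=M_2\phi$ with $\phi\in C_c^\infty(N)^6$ gives
$$
\langle M_2\phi,g\rangle=\int_{N^0}\zeta\phi_3\,ds.\tag{6.4}
$$
So $M_2^tg=0$ on the connected open set $N\setminus\operatorname{supp}\zeta$. By Lemma 2.3, $g=0$ a.e. in $N$. Then (6.4) forces $\zeta=0$, a contradiction.

Hence $\mathcal W=\widetilde\Omega_2$. Agreement of $S_1$ and $S_2$ on $\mathcal W$ is symmetric in the two indices, so also $\mathcal W=\widetilde\Omega_1$. Removing the common cap gives $\Omega_1=\Omega_2$. By Step 4, $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$ almost everywhere. ∎
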